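# Colouring uncrowded hypergraphs without the nibble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Zhang proved that a $q$-fold cover of an uncrowded hypergraph of bounded rank has a colouring if $q$ is large and the colour-degrees satisfy $\sum_\ell D_\ell/q^\ell\le\log q-20\log\log q$. We give a short, self-contained proof. Vertices are coloured one at a time by a weighted greedy rule, and a ball of radius three is erased whenever the rule fails. The analysis consists of two elementary supermartingale estimates and a union bound. It also improves the term $20\log\log q$ to $3\log\log q+O_r(1)$.

## 1. Introduction

Hypergraphs are finite, edges have at least two vertices, and logarithms are natural. The *rank* is the largest size of an edge. Two distinct vertices are *neighbours* if they lie in a common edge, and distance is measured accordingly. A hypergraph is *uncrowded* if it has no Berge cycle of length 2, 3 or 4. Equivalently, its vertex–edge incidence graph has no cycle of length at most 8. In particular it is *linear*: two edges share at most one vertex.

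A *$q$-fold cover* gives each vertex $v$ a list $L(v)$ of $q$ colours. After renaming colours, we take the lists to be pairwise disjoint. The cover also gives each edge $e$ a family of **pairwise disjoint** *forbidden sets*, each consisting of one colour from each $L(v)$ with $v\in e$. A *colouring* of the cover (a DP-colouring) chooses one colour from each list so that no forbidden set is chosen entirely. Let $D_\ell$ be the largest number of forbidden sets of size $\ell+1$ that contain one colour.

**Theorem 1** (Yu and Zhang [17]). *For every $r\ge1$ there is $q_0$ such that, for $q\ge q_0$, a $q$-fold cover of an uncrowded hypergraph of rank at most $r+1$ has a colouring whenever*
$$\sum_{\ell=1}^r\frac{D_\ell}{q^\ell}\le\log q-20\log\log q .$$

### Previous results

For uncrowded $(r+1)$-uniform hypergraphs of maximum degree $\Delta$, Theorem 1 bounds the DP-chromatic number by $(1+o(1))(r\Delta/\log\Delta)^{1/r}$. For list colouring of graphs this is Kim's theorem [10]. For $r\ge2$, Frieze and Mubayi [7] obtained this order of magnitude for the chromatic number, and Iliopoulos [9] obtained the leading constant $r$ for list colouring. The constant $r^{1/r}$ for list colouring is due independently to Dhawan, Methuku and Vo [6] and to Yu and Zhang, in the first version of [17].

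All these proofs use the nibble. The proof of Theorem 1 in [17], the simplest I know of, runs for about $(\log q)^2$ rounds and tracks the list size and $r$ residual colour-degrees. Each round uses equalizing coins, Talagrand's inequality, Chernoff's inequality and the Lovász Local Lemma. A separate counting argument finishes the colouring. The nibble-free proofs of Molloy [12] and Bernshteyn [3] concern graphs, and assume a bound on the maximum degree rather than the colour-degree.

### What is new

We prove the following stronger statement with none of those tools.

**Theorem 2.** *Let $r\ge1$ and $q\ge2$. A $q$-fold cover of an uncrowded hypergraph of rank at most $r+1$ has a colouring if every colour $x$ satisfies*
$$\sum_{f\ni x}q^{1-|f|}\le\Lambda:=\log q-3\log(20r\log q)-2, \tag{1}$$
*where the sum is over the forbidden sets containing $x$.*

Theorem 1 follows at once. The left side of (1) is at most $\sum_\ell D_\ell/q^\ell$, and $3\log(20r\log q)+2\le20\log\log q$ once $q$ is large in terms of $r$.

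The proof analyses one sequential algorithm. There are no rounds, residual degrees, conflicting simultaneous choices or finishing phase, and no outside theorem is needed.

### Sources of the ideas

Our weights descend from Johansson's method (see [13, Chapter 13]). Sequential versions were used for fractional colouring by Martinsson and Steiner [11], Dhawan [4], and Allen, Dhawan and Noel [2]. The rule of compensating only at the penultimate vertex of an edge appears in Dhawan, Li, Methuku, Vo and Yuan [5] and in Yu and Zhang [18]. Part (a) of the proof of Lemma 4 is a high-moment analogue of the second-moment estimates in [2, 5, 18]. Part (b) is a martingale form of the usual tail bound under negative correlation [15].

The sequential processes just cited produce random independent sets and fractional colourings. To colour every vertex we add backtracking, in the spirit of Moser and Tardos [14] and Grytczuk, Kozik and Micek [8]; see also [1, 12]. The obstacle is that the weights depend on the entire history, so distant failures need not be independent.

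The new observation is that independence is unnecessary. Each failure forces a supermartingale that moves only at a few nearby steps to grow by a large factor. Erasing a ball ensures that different failures use different steps, so these supermartingales can be multiplied.

## 2. The algorithm

Assume (1), and let $n\ge1$ be the number of vertices. Put
$$\delta=\frac1{20r\log q},\qquad \lambda=\delta^{-2},\qquad K=q^{9r}.$$
Then $r\delta<1/8$ and $q\delta^3=\exp(\Lambda+2)$. Since (1) forces $\Lambda\ge0$, we have $q\ge\delta^{-3}$. Also $\Lambda\le\log q$.

Delete all edges that carry no forbidden set. By (1), a colour lies in at most $q^r\log q$ forbidden sets, so a vertex has at most $rq^{r+1}\log q<q^{3r}$ neighbours. Hence a ball of radius 3 has at most $K$ vertices.

Fix an order of the vertices, and start with all of them uncoloured. Step $t=1,2,\dots$ treats the first uncoloured vertex $v_t$; if there is none, the algorithm halts. The step either *fails*, or *succeeds* and draws a colour for $v_t$ from a distribution $p_t$ on $L(v_t)$. Write $\xi_t(y)$ for the indicator that step $t$ draws $y$.

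The *parents* of step $t$ are the steps that gave the currently coloured neighbours of $v_t$ their current colours. An edge $e\ni v_t$ is *full* at step $t$ if all its other vertices are coloured. In that case, let $s_1<\dots<s_\ell$ be the parents that coloured them, and call $s_\ell$ the *closing step* of $e$. By linearity, different full edges involve different parents.

Let $x\in L(v_t)$. If $x$ lies in a forbidden set $\{x,y_1,\dots,y_\ell\}$ on this full edge $e$, where $y_i\in L(v_{s_i})$, put
$$\begin{aligned}
b_t(e,x)&=\xi_{s_1}(y_1)\cdots\xi_{s_{\ell-1}}(y_{\ell-1})\,\xi_{s_\ell}(y_\ell),\\
h_t(e,x)&=\xi_{s_1}(y_1)\cdots\xi_{s_{\ell-1}}(y_{\ell-1})\,p_{s_\ell}(y_\ell).
\end{aligned}\tag{2}$$
If there is no such set, put $b_t(e,x)=h_t(e,x)=0$. Thus $b_t(e,x)$ indicates that $e$ *blocks* $x$, and $h_t(e,x)$ is the chance this had just before the closing step. Define
$$w_t(x)=\frac1q\prod_{e\text{ full}}\frac1{1-h_t(e,x)},\qquad
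a_t(x)=\frac1q\prod_{e\text{ full}}\frac{1-b_t(e,x)}{1-h_t(e,x)}.$$
So $a_t(x)$ is zero if $x$ is blocked, and equals the *weight* $w_t(x)$ otherwise. The weight compensates $x$ for every risk it has run.

> **Step $t$.** The step fails if
>
> (i) $w_t(x)>\delta^3/2$ for some $x\in L(v_t)$, or
>
> (ii) $\sum_{x\in L(v_t)}a_t(x)<1-2\delta$.
>
> If it fails, uncolour every vertex within distance 3 of $v_t$. Otherwise colour $v_t$ at random, using the distribution $p_t$ proportional to $a_t$.

At a successful step,
$$p_t(x)\le\frac{a_t(x)}{1-2\delta}\le\delta^3. \tag{3}$$
Hence every $h_t(e,x)$ is at most $\delta^3$, and the weights are well defined. A blocked colour is never drawn, so no forbidden set is ever entirely in use. It therefore suffices to show that the algorithm halts with positive probability.

## 3. Patterns and costs

A *pattern* is a finite sequence of successes and failures with which some run begins. By induction on $t$, the pattern determines $v_t$, the set of vertices coloured after step $t$, and the step at which each of them was coloured. It therefore determines all parents, full edges and closing steps. **None of these depends on which colours were drawn.**

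In this section and the next, fix a pattern of length $m$. Let $A_t$ be the set consisting of the parents of step $t$ and their parents.

**Lemma 3.** *If $t<t'$ are failing steps, then $A_t\cap A_{t'}=\varnothing$.*

*Proof.* Let $s\in A_t$. Then $s<t$ and $v_s$ is within distance 2 of $v_t$, so step $t$ leaves $v_s$ and all its neighbours uncoloured. Thus $s$ is not a parent of any step after $t$. If $s$ is a parent of $s'$, it follows that $s'\le t$. Since $v_{s'}$ is a neighbour of $v_s$, the step $s'$ is not a parent of any step after $t$ either. Hence $s\notin A_{t'}$. ∎

Let $\Omega$ be the event that the run begins with the fixed pattern. We do not condition on $\Omega$. Instead, we run the algorithm for at most $m$ steps, and abort it at the first step whose success or failure disagrees with the pattern, before any colour is drawn at that step. Let $\mathcal F_s$ be the history through step $s$. Whether step $s$ draws a colour, and if so from which distribution, is determined by $\mathcal F_{s-1}$. All the supermartingales we construct are held constant once the run is aborted.

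For a deterministic set $S$ of steps and a function $X\ge0$ on $\Omega$, define $\operatorname{cost}_S(X)$ to be the infimum of the constant $M_0$ over all nonnegative $(\mathcal F_s)$-supermartingales $M_0,\dots,M_m$ such that
$$M_s=M_{s-1}\ \text{ for all }s\notin S,\qquad M_m\ge X\ \text{ on }\Omega .$$
This is the capital needed by a gambler who bets only at the steps in $S$ and must finish with at least $X$ if $\Omega$ occurs. It is a version of the upper expectation in [16].

Cost is clearly monotone, subadditive and positively homogeneous in $X$. It does not increase when $S$ grows, and $\operatorname{cost}_S(1)\le1$. Since $\mathbb E M_m\le M_0$,
$$\mathbb P(\Omega)\le\operatorname{cost}_S(1). \tag{4}$$
If two nonnegative supermartingales move on disjoint deterministic sets of steps, then at each step one of them stays fixed, so their product is a supermartingale. This gives our substitute for independence:
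$$\operatorname{cost}_{S\cup S'}(XX')\le\operatorname{cost}_S(X)\,\operatorname{cost}_{S'}(X')\qquad\text{if }S\cap S'=\varnothing. \tag{5}$$

Because the pattern is fixed, the formulas (2) make sense as soon as the closing step $s$ of $e$ is carried out, even if the run is aborted before step $t$. The value $h_t(e,x)$ is known before the draw at step $s$, and it is the conditional mean of $b_t(e,x)$. Likewise $p_s(y)$ is the conditional mean of $\xi_s(y)$ at any successful step $s$. A single bet at step $s$ therefore gives, respectively,
$$\operatorname{cost}_{\{s\}}\left(\frac{1-b_t(e,x)}{1-h_t(e,x)}\right)\le1,\qquad
\operatorname{cost}_{\{s\}}\left(\frac{\xi_s(y)}{p_s(y)}\right)\le1, \tag{6}$$
where $0/0$ is read as $0$.

## 4. The cost of a failure

**Lemma 4.** *If $t$ is a failing step of the pattern, then*
$$\operatorname{cost}_{A_t}(1)\le\rho:=(q+1)\exp(-1/\delta).$$

*Proof.* For $x\in L(v_t)$, let $H_x$ be the indicator that $w_t(x)>\delta^3/2$. Let $Y$ be the indicator that (ii) holds at step $t$ but (i) does not. On $\Omega$ step $t$ fails, so $1\le Y+\sum_xH_x$. It suffices to show that each of these $q+1$ indicators has cost at most $\exp(-1/\delta)$ on $A_t$.

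**(a) A weight is too large.** Let $s$ be a parent of $t$, and let $e$ be the edge containing $v_t$ and $v_s$. Let $B_s\subseteq A_t$ consist of $s$ and the closing steps of the edges $e'\ne e$ that are full at step $s$.

The sets $B_s$ for different parents of $t$ are disjoint. Indeed, each step in $B_s$ colours the last vertex of a path $v_t,e,v_s$ or $v_t,e,v_s,e',u$ in the incidence graph. Different parents have different vertices $v_s$. A common step would thus give two different paths of length at most 4 with the same ends, and hence a cycle of length at most 8.

Let $y\in L(v_s)$. Apply (3) at step $s$, and bound the factor of $a_s(y)$ belonging to $e$, if there is one, by $1/(1-\delta^3)$. This gives
$$p_s(y)\le\frac1{(1-3\delta)q}\prod_{\substack{e'\ne e\\ e'\text{ full at }s}}\frac{1-b_s(e',y)}{1-h_s(e',y)}.$$
The closing steps of these edges are distinct and precede $s$. By (5) and (6),
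$$\text{both }p_s(y)\text{ and }\xi_s(y)\text{ have cost at most }\frac1{(1-3\delta)q}\text{ on }B_s. \tag{7}$$

Now fix $x\in L(v_t)$. Suppose that $x$ lies in a forbidden set $f$ on an edge $e$ that is full at step $t$. By (2), $h_t(e,x)$ is a product of $|f|-1\le r$ quantities of the kind in (7), belonging to different parents. By (5), it has cost at most $(1-3\delta)^{-r}q^{1-|f|}$ on the union of their sets $B_s$. These unions are disjoint for different edges $e$.

For $0\le h\le\delta^3$ we have $\lambda h\le\delta$, so Bernoulli's inequality gives
$$(1-h)^{-\lambda}\le\frac1{1-\lambda h}\le1+\frac{\lambda h}{1-\delta}.$$
Apply this to each factor of $(qw_t(x))^\lambda$. Then (5), (1) and $(1-\delta)(1-3\delta)^r\ge1-4r\delta$ yield
$$\operatorname{cost}_{A_t}\bigl((qw_t(x))^\lambda\bigr)
\le\prod_{f\ni x}\left(1+\frac{\lambda q^{1-|f|}}{1-4r\delta}\right)
\le\exp\left(\frac{\lambda\Lambda}{1-4r\delta}\right)
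\le\exp\bigl(\lambda(\Lambda+\tfrac12)\bigr).$$
The last inequality uses $1/(1-4r\delta)\le1+8r\delta$ and $8r\delta\Lambda\le 2/5$.

If $H_x=1$, then $qw_t(x)>q\delta^3/2>\exp(\Lambda+1)$. Therefore
$$\operatorname{cost}_{A_t}(H_x)\le\exp(-\lambda/2)\le\exp(-1/\delta).$$

**(b) Too little weight is available.** List the edges full at step $t$ as $e_1,\dots,e_k$, in the order of their closing steps $c_1<\dots<c_k$. Write $b_j(x)=b_t(e_j,x)$ and $h_j(x)=h_t(e_j,x)$. For $0\le j\le k$ put
$$z_j(x)=\frac\lambda q\prod_{i\le j}\frac{1-b_i(x)}{1-h_i(x)},\qquad
N_j=\prod_{x\in L(v_t)}\bigl(1-z_j(x)\bigr).$$
Since $\lambda\le q$, we have $0\le N_0=(1-\lambda/q)^q\le\exp(-\lambda)$.

The numbers $u_j(x)=z_{j-1}(x)/(1-h_j(x))$ are known before the draw at step $c_j$. Suppose that they are all at most 1. Then
$$N_j=\prod_x\bigl(1-u_j(x)+u_j(x)b_j(x)\bigr)$$
is a multilinear polynomial in the $b_j(x)$ with nonnegative coefficients. The forbidden sets on $e_j$ are disjoint, so at most one $b_j(x)$ is nonzero, and all terms of degree at least two vanish. Taking the conditional mean of the remaining terms gives
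$$\mathbb E[N_j\mid\mathcal F_{c_j-1}]\le\prod_x\bigl(1-u_j(x)+u_j(x)h_j(x)\bigr)=N_{j-1}.$$
We therefore obtain a nonnegative supermartingale, moving only on $A_t$, as follows. Start at $N_0$ and move to $N_j$ at step $c_j$, but stop for good just before the first step $c_j$ at which some $u_j(x)$ exceeds 1.

Suppose that $\Omega$ occurs and $Y=1$. Then $u_j(x)\le\lambda w_t(x)\le\delta$ for all $j$ and $x$, so the supermartingale is never stopped. Since $1-z\ge\exp(-z/(1-\delta))$ for $0\le z\le\delta$, its final value is
$$\prod_x\bigl(1-\lambda a_t(x)\bigr)\ge\exp\left(-\frac{\lambda}{1-\delta}\sum_xa_t(x)\right)\ge\exp\bigl(-\lambda(1-\delta)\bigr).$$
Here we used $\sum_xa_t(x)<1-2\delta\le(1-\delta)^2$. Comparing with $N_0$, we obtain
$$\operatorname{cost}_{A_t}(Y)\le\exp(-\lambda\delta)=\exp(-1/\delta).\qquad ∎$$

## 5. Proof of Theorem 2

By Lemmas 3 and 4, together with (5) and (4), the run begins with any given pattern containing $n$ failures with probability at most $\rho^n$. By the choice of $\delta$, we have $\rho=(q+1)q^{-20r}$.

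Suppose that the algorithm performs $T=(K+1)n$ steps, of which $k$ fail. A success colours one vertex. A failure uncolours at most $K-1$ vertices, because the centre of the ball is already uncoloured. Hence $T-Kk\le n$, that is, $k\ge n$.

The pattern up to the $n$th failure is determined by the positions of its $n$ failures among the first $T$ steps. So the probability that the algorithm performs $T$ steps is at most
$$\binom Tn\rho^n\le\bigl(3(K+1)\rho\bigr)^n\le\bigl(12\,q^{1-11r}\bigr)^n\le2^{-n}.$$
Thus, with probability at least $1-2^{-n}$, the algorithm halts in fewer than $(q^{9r}+1)n$ steps, and its output is a colouring of the cover. This proves Theorem 2, and with it Theorem 1. ∎
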